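\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rar}{\rightarrow}
\DeclareMathOperator{\Sp}{Spec}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exa}[prop]{Example}
\newenvironment{demo}{\noindent{\it Proof.\;--\;}}{\hfill$\Box$\medskip}

\title{A short proof of smoothness for moduli of elliptic curves with a prescribed $N$-torsion scheme}
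\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section*{Introduction}

Can two elliptic curves over $\Q$ have the same $N$-torsion, for large $N$, without being isogenous? This problem goes back to Mazur \cite{Mazur}. It led Kraus and Oesterl\'e \cite{KO}, and later Halberstadt and Kraus \cite{HK}, to study the curves classifying elliptic curves with a given $N$-torsion. In characteristic zero these are twists of the usual modular curves, so their smoothness is clear. Over a ring of integers the prescribed group scheme need not be \'etale, and one faces the following question.

\begin{question}
Do the elliptic curves with a prescribed $N$-torsion scheme still form a smooth curve when $N$ is not invertible on the base?
\end{question}

Studnia \cite[Theorem 1]{Studnia} showed that they do. The proof, in \S 3.7 of \emph{op.cit.}, first recognizes the primary parts of the prescribed group scheme as truncated Barsotti--Tate groups. A theorem of Grothendieck \cite[Th\'eor\`eme 4.4]{Illusie}, whose proof uses the cotangent complex, then extends a deformation of $E[p^r]$ to a deformation of $E[p^{\infty}]$. The Serre--Tate theorem turns the latter into a deformation of $E$. Finally, Noetherian approximation and a flatness criterion lead from Artinian bases to arbitrary ones.

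\medskip

We give a direct proof which needs none of these steps. The idea is to lift the \emph{action} of the group scheme on $E$ by translations, rather than its embedding in $E$. This action makes $[N]: E \rar E$ a torsor. Above an affine open subset, faithfully flat descent shows that the action lifts, uniquely up to conjugation. Two affine open subsets cover $E$, so the local lifts glue with no cocycle condition to check. The glued curve is again an elliptic curve, and the lifted action is again by translations.

\medskip

The full statement is as follows.

\begin{theo}\label{main}
(See Propositions \ref{representable} and \ref{smooth}, and Corollary \ref{sharp}) Fix a ring $R$, an integer $N \geq 3$ and a commutative $R$-group scheme $G$ which is finite locally free. For an $R$-scheme $S$, let $Y_G(N)(S)$ be the set of isomorphism classes of pairs $(F,i)$ consisting of an elliptic curve $F/S$ and an isomorphism of $S$-group schemes $i: G_S \rar F[N]$.
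\begin{enumerate}[noitemsep,label=$(\alph*)$]
\item The functor $Y_G(N)$ is represented by an affine $R$-scheme of finite presentation.
\item If $N$ kills $G$, then $Y_G(N)$ is smooth of relative dimension one over $R$.
\item Suppose that $Y_G(N) \rar \Sp R$ is surjective. Then it is smooth of relative dimension one if and only if $N$ kills $G$, and this is always so when $R$ is reduced.
\end{enumerate}
\end{theo}

\noindent\textbf{Remarks:}
\begin{itemize}[label=$-$,itemsep=1pt]
\item The hypothesis that $N$ kills $G$ is part of \cite[Corollary 3.7.8]{Studnia}, where the smoothness is proved, but it is left out of the statement in the introduction of that paper. It cannot be omitted over a non-reduced ring (Example \ref{counterexample}). On the other hand, $(b)$ requires no surjectivity; we allow empty fibres.
\item Our contribution is the proof of the lifting property, Proposition \ref{lifting}. The proof of $(a)$ is the standard method of Katz and Mazur \cite[(4.7)]{KM}, also used by Studnia, and the argument computing the relative dimension is adapted from \cite[Proposition 3.7.7]{Studnia}. Both are written out, so that no result of \cite{Studnia} is assumed. We do not revisit the compactifications, Hecke operators and other results of that paper.
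\item Lifting homomorphisms by means of cocycles is classical \cite[Exp. III]{SGA3}, and so is lifting a curve by gluing affine pieces \cite[Exp. III]{SGA1}. Equivariant deformations of curves were studied by Bertin and M\'ezard \cite{BM} for finite groups, and by Wewers \cite{Wewers}, following Grothendieck and Illusie, for finite flat group schemes. Section \ref{sec:lifting} works out by hand an instance of the easiest case of that theory, a free action on a smooth curve. The point is that this case suffices for Theorem \ref{main}.
\end{itemize}

Section \ref{sec:moduli} constructs the scheme $Y_G(N)$. Section \ref{sec:lifting} contains the lifting argument, and Section \ref{sec:smooth} deduces parts $(b)$ and $(c)$ of Theorem \ref{main}.

\medskip

\noindent\textbf{Notation\;} {\it We write $\OO(X)$ for the ring of global functions on a scheme $X$, and $[N]$ for multiplication by $N$. A formula in the variables $x,g,h,k$ is an identity of morphisms of schemes: the variables stand for points with values in an arbitrary scheme over the base.}

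\section{The moduli scheme}\label{sec:moduli}

\subsection{Basic facts on elliptic curves}

An elliptic curve over $S$ is a smooth proper $S$-scheme, equipped with a section, whose geometric fibres are connected curves of genus one. We use the following facts.

\begin{enumerate}[label=(E\arabic*),itemsep=1pt]
\item\label{E1} An elliptic curve $F/S$ has a unique group law with the given section as zero, and this law is commutative. One has $\OO(F)=\OO(S)$. If $S$ is local, $F$ has a Weierstrass equation. See \cite[(2.1), (2.2), Theorem 2.5.1]{KM}.
\item\label{E2} For $n \geq 1$, the map $[n]: F \rar F$ is finite locally free of degree $n^2$. If $n$ is invertible on $S$, then $F[n]$ is \'etale-locally isomorphic to $(\Z/n\Z)^2$ \cite[Theorem 2.3.1]{KM}.
\item\label{E3} For $n \geq 3$, an automorphism of $F$ inducing the identity on $F[n]$ is the identity \cite[Corollary 2.7.2]{KM}.
\item\label{E4} For $n \geq 3$, elliptic curves over $\Z[1/n]$-schemes with a basis of their $n$-torsion are classified by a smooth affine curve $Y(n)$ over $\Z[1/n]$ \cite[Corollary 4.7.2]{KM}.
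\end{enumerate}

\subsection{Representability}

\begin{prop}\label{representable}
In the situation of Theorem \ref{main}, the functor $Y_G(N)$ is represented by an affine $R$-scheme of finite presentation.
\end{prop}

\begin{demo}
The pairs $(F,i)$ have no non-trivial automorphisms by \ref{E3}. They satisfy effective \'etale descent, since the zero section is a relatively ample divisor. Thus $Y_G(N)$ is an \'etale sheaf. In particular the claim is Zariski-local on $\Sp R$, and we may assume that some $\ell \in \{3,5\}$ is invertible in $R$.

Let $Z$ be the functor of triples $(F,i,\beta)$, where $\beta$ is a basis of $F[\ell]$. If $\cE$ is the universal curve over $M=Y(\ell)_R$, then $Z$ is the functor of group scheme isomorphisms $G_M \rar \cE[N]$ over $M$. Locally on $M$ the two Hopf algebras are free modules, and an isomorphism is an invertible matrix subject to finitely many polynomial equations. Hence $Z$ is a scheme, affine and of finite presentation over $M$, and therefore over $R$.

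Since $(F,i)$ has no non-trivial automorphisms, the fibre of $Z \rar Y_G(N)$ above it is the scheme of bases of $F[\ell]$. So $\Gamma=\operatorname{GL}_2(\F_{\ell})$ acts freely on $Z$, and $Y_G(N)$ is the quotient \'etale sheaf. For a free action of a finite group on an affine scheme, $Z \rar \Sp \OO(Z)^{\Gamma}$ is a finite \'etale $\Gamma$-torsor \cite[Theorem A7.1.1]{KM}. Thus $Y_G(N)=\Sp \OO(Z)^{\Gamma}$. This scheme is of finite presentation over $R$ because its finite \'etale cover $Z$ is \cite[(17.7.5)]{EGA}.
\end{demo}

\section{Lifting the translation action}\label{sec:lifting}

Throughout this section, $A$ is a local ring, $I \subset A$ is an ideal of square zero, and the subscript $0$ denotes reduction modulo $I$. We are given an integer $N \geq 1$, a finite locally free commutative $A$-group scheme $G$, an elliptic curve $E/A_0$, and an isomorphism of group schemes $i_0: G_0 \rar E[N]$.

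Lift the coefficients of a Weierstrass equation of $E$ arbitrarily, to obtain an elliptic curve $W \subset \mathbb{P}^2_A$ with $W_0=E$. As $W$ is smooth and $G$ is affine, $i_0$ lifts to a morphism of schemes $\varphi: G \rar W$. In general $\varphi$ is not a homomorphism.

\subsection{The affine case}

For a flat affine $A$-scheme $T$, put $K(T)=\ker\left(W(T) \rar W(T_0)\right)$. A point of $K(T)$ is determined by the value of the parameter $t=-X/Y$ along the zero section, and this value can be any element of $I\OO(T)$. Since $I^2=0$, adding points amounts to adding parameters. We thus have isomorphisms of groups, functorial in $T$,
\begin{equation}\label{kernel}
K(T) \simeq I\OO(T) \simeq I \otimes_{A_0} \OO(T_0).
\end{equation}
In particular, \emph{for $u \in K(T)$ and a morphism $f: T' \rar T$ of flat affine $A$-schemes, $u \circ f$ depends only on $f_0$}. The computations below use this repeatedly.

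\begin{defi}\label{lifted-action}
Let $V \subset W$ be an affine open subscheme and let $U=[N]^{-1}(V)$, which is affine by \ref{E2}. The group $G_0$ acts on $U_0$ by $(x,g) \mapsto x+i_0(g)$. A \emph{lifted action} on $U$ is an action $\mu: U \times G \rar U$ over $A$ which reduces to this one.
\end{defi}

\begin{lem}\label{affine}
Let $U$ be as in Definition \ref{lifted-action}.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item There is a lifted action on $U$.
\item If $\mu,\mu'$ are lifted actions on $U$, there is an $A$-automorphism $\tau$ of $U$ such that $\tau_0=\mathrm{id}$ and $\tau(\mu(x,g))=\mu'(\tau(x),g)$.
\end{enumerate}
\end{lem}

\begin{demo}
Note that a morphism to $W$ lands in $U$ as soon as its reduction lands in $U_0$.

\smallskip
\noindent\emph{Step 1: An exact sequence.} Put $C^n=K(U \times G^n)$ and define $C^0 \overset{\delta}{\rar} C^1 \overset{\delta}{\rar} C^2 \overset{\delta}{\rar} C^3$ by
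\begin{align*}
\delta a(x,g) &= a(x+\varphi(g))-a(x),\\
\delta b(x,g,h) &= b(x+\varphi(g),h)-b(x,g+h)+b(x,g),\\
\delta c(x,g,h,k) &= c(x+\varphi(g),h,k)-c(x,g+h,k)+c(x,g,h+k)-c(x,g,h).
\end{align*}
We claim that this sequence is exact. Recall the basic lemma of descent \cite[Tag 023M]{Stacks}: if $B \rar B'$ is a faithfully flat ring map and $L$ is a $B$-module, then
\begin{equation}\label{amitsur}
0 \rar L \rar L \otimes_B B' \rar L \otimes_B B' \otimes_B B' \rar \cdots
\end{equation}
is exact, each map being the alternating sum of the ways of inserting a factor $1$. Apply this to $B=\OO(V_0)$, $B'=\OO(U_0)$ and $L=I \otimes_{A_0} B$; the map $[N]: U_0 \rar V_0$ is faithfully flat by \ref{E2}. Because $i_0$ identifies $G_0$ with the kernel of $[N]$, the map
\[(x,g_1,\ldots,g_n) \longmapsto \left(x,\;x+i_0(g_1),\;\ldots,\;x+i_0(g_1+\cdots+g_n)\right)\]
identifies $U_0 \times G_0^n$ with the fibre product of $n+1$ copies of $U_0$ over $V_0$. By \eqref{kernel}, this identifies $C^n$ with $L \otimes_B (B')^{\otimes_B (n+1)}$, and $\delta$ with the differential of \eqref{amitsur}. The claim follows.

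\smallskip
\noindent\emph{Step 2: Existence.} The endomorphisms of $U$ reducing to the identity are the maps $\tau_a(x)=x+a(x)$ with $a \in C^0$. They are automorphisms, since $\tau_a \circ \tau_{a'}=\tau_{a+a'}$. Likewise, the morphisms $U \times G \rar U$ reducing to the translation action are the maps
\[\mu_b(x,g)=x+\varphi(g)-b(x,g), \qquad b \in C^1.\]
Put $c(x,g,h)=\varphi(g)+\varphi(h)-\varphi(g+h)$. Then $c \in C^2$ because $i_0$ is a homomorphism, and $\delta c=0$ because its twelve terms cancel in pairs. Expanding the definition of $\mu_b$ gives
\begin{equation}\label{assoc}
\mu_b(\mu_b(x,g),h)-\mu_b(x,g+h)=(c-\delta b)(x,g,h).
\end{equation}
By Step 1 we can choose $b$ with $\delta b=c$, and then $\mu_b$ is associative. The map $x \mapsto \mu_b(x,0)$ is then an idempotent automorphism of $U$, hence the identity. So $\mu_b$ is a lifted action.

\smallskip
\noindent\emph{Step 3: Conjugacy.} Write $\mu=\mu_b$ and $\mu'=\mu_{b'}$. By \eqref{assoc} we have $\delta b=c=\delta b'$, so Step 1 gives $a \in C^0$ with $\delta a=b-b'$. Then
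\[\tau_a(\mu_b(x,g))-\mu_{b'}(\tau_a(x),g)=(\delta a-b+b')(x,g)=0,\]
and we take $\tau=\tau_a$.
\end{demo}

\subsection{Gluing}

\begin{prop}\label{lifting}
There are an elliptic curve $F/A$ with $F_0=E$ and a homomorphism $i: G \rar F$ reducing to $i_0$. If $N$ kills $G$, then $i$ is an isomorphism onto $F[N]$.
\end{prop}

\begin{demo}
The Weierstrass cubic $W$ is covered by the affine open subschemes $V_1=\{Y \neq 0\}$ and $V_2=\{Z \neq 0\}$, whose intersection is affine. Put $U_j=[N]^{-1}(V_j)$. By Lemma \ref{affine} (i), there is a lifted action $\mu_j$ on $U_j$. Both restrict to lifted actions on $U_1 \cap U_2$, and by Lemma \ref{affine} (ii) some automorphism $\tau$ of $U_1 \cap U_2$ with $\tau_0=\mathrm{id}$ carries the first to the second.

Glue $U_1$ to $U_2$ along $\tau$. We obtain a smooth $A$-scheme $F$ of finite presentation with $F_0=E$, and an action $\mu: F \times G \rar F$ reducing to the translation action. Being separated and being universally closed are unaffected by nilpotents, so $F$ is proper. Its geometric fibres are those of $E$. The zero section of $W$ lies in $U_1$, so it gives a section $0$ of $F$, which makes $F$ an elliptic curve lifting $E$.

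From now on we use the group law of $F$. Put $i(g)=\mu(0,g)$; this morphism reduces to $i_0$. The morphism
\[d: F \times G \rar F, \qquad d(x,g)=\mu(x,g)-x-i(g)\]
vanishes modulo $I$, so it lands in the affine scheme $U_1$. Since $\OO(F \times G)=\OO(G)$ by \ref{E1}, $d$ factors through the projection to $G$. As $d(0,g)=0$, we get $d=0$, that is, $\mu(x,g)=x+i(g)$. Therefore
\[i(g+h)=\mu(\mu(0,g),h)=i(g)+i(h).\]

If $N$ kills $G$, then $i$ factors through $F[N]$. The map $\OO(F[N]) \rar \OO(G)$ of finite free $A$-modules is bijective modulo $I$, hence bijective.
\end{demo}

\section{Application to the smoothness of $Y_G(N)$}\label{sec:smooth}

We return to the notation of Theorem \ref{main}. By its definition as a functor, $Y_G(N)$ commutes with any base change on $R$.

\subsection{Group schemes killed by $N$}

\begin{prop}\label{smooth}
If $N$ kills $G$, then $Y_G(N)$ is smooth of relative dimension one over $R$.
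\end{prop}

\begin{demo}
An $R$-scheme $Y$ of finite presentation is smooth if $Y(A) \rar Y(A/I)$ is surjective for every local $R$-algebra $A$ and every ideal $I \subset A$ of square zero \cite[(17.14.1)]{EGA}. Thus $Y_G(N)$ is smooth by Proposition \ref{representable} and Proposition \ref{lifting}, applied to $G_A$.

It remains to compute the dimension of a non-empty geometric fibre $Y_G(N)_k$. This fibre has a $k$-point, so $G_k \simeq E[N]$ for an elliptic curve $E/k$. It is therefore also a geometric fibre of $Y'=Y_{\cE[N]}(N)$, where $\cE$ is the universal Weierstrass curve over the domain $\Lambda=\Z[a_1,a_2,a_3,a_4,a_6,\Delta^{-1}]$. We have just shown that $Y'$ is smooth over $\Lambda$. The locus where its relative dimension takes a given value is therefore open, and by flatness it meets the generic fibre unless it is empty. Over an algebraic closure of $\operatorname{Frac}(\Lambda)$, which has characteristic zero, $\cE[N]$ becomes $(\Z/N\Z)^2$ and $Y'$ becomes the curve $Y(N)$ of \ref{E4}. So the relative dimension is one everywhere.
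\end{demo}

\begin{rem}
The variant \cite[Proposition 3.7.7]{Studnia} adds a relatively representable \'etale level structure, and allows $N \leq 2$ when that structure is representable. It follows from Proposition \ref{smooth}. Indeed, locally on $R$ some prime $\ell \nmid 2N$ is invertible. Adding a basis of the $\ell$-torsion then gives an \'etale cover of the moduli scheme in question, and this cover is also \'etale over $Y_{G \times (\Z/\ell\Z)^2}(N\ell)$.
\end{rem}

\subsection{The general case}

For arbitrary $G$, the endomorphisms $[N]$ and $[0]$ of $G$ induce two $R$-linear endomorphisms of the finite projective module $\OO(G)$. Let $J \subset R$ be the ideal generated locally by the matrix entries of their difference. For an $R$-scheme $S$, the group $G_S$ is killed by $N$ if and only if $J\OO_S=0$.

\begin{cor}\label{sharp}
The scheme $Y_G(N)$ is a smooth $R/J$-scheme of relative dimension one. Suppose that $Y_G(N) \rar \Sp R$ is surjective. If this map is flat, or if $R$ is reduced, then $J=0$, that is, $N$ kills $G$.
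\end{cor}

\begin{demo}
Over $Y_G(N)$, the group $G$ becomes the $N$-torsion of an elliptic curve. Hence $J$ maps to zero in $\OO(Y_G(N))$, so $Y_G(N)=Y_{G_{R/J}}(N)$ and Proposition \ref{smooth} gives the first claim. Under either of the further hypotheses, $R \rar \OO(Y_G(N))$ is injective, so $J=0$.
\end{demo}

This completes the proof of Theorem \ref{main}. We end by showing that surjectivity alone does not imply smoothness over $R$. Group schemes with similar behaviour in mixed characteristic, credited to Oort, Gabber and Bruin, appear in \cite[\S 1.4]{Studnia}.

\begin{exa}\label{counterexample}
Let $R=\F_3[\varepsilon]/(\varepsilon^2)$ and let $\cE/R$ be the elliptic curve $y^2=x^3+\varepsilon x^2-x$. Let $G$ be the kernel of the twice-iterated relative Frobenius of $\cE$, so that $G=\Sp R[t]/(t^9)$ with $t=-x/y$. The special fibre $E$ of $\cE$ is supersingular, hence $G_{\F_3}=E[3]$. Thus $Y_G(3)$ has an $\F_3$-point and surjects onto $\Sp R$.

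The formal group law of $\cE$ begins $t_1+t_2-\varepsilon(t_1^2t_2+t_1t_2^2)$ \cite[IV.1]{Silverman}, which gives $[3](t) \equiv \varepsilon t^3 \pmod{t^4}$. So $3$ does not kill $G$, and $Y_G(3)$ is not flat over $R$ by Corollary \ref{sharp}.
\end{exa}

\end{document}
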